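\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\actl}{\boldsymbol{\cdot}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\derK}{\partial^K}
\newcommand{\derL}{\partial^L}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fie}{\Bbbk}
\newcommand{\fienz}{\Bbbk^\times}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ka}{\kappa}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\s}{\sigma}
\newcommand{\ula}{\underline{a}}
\newcommand{\ulb}{\underline{b}}

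\title[Lusztig isomorphisms and the Harish-Chandra map]
{Lusztig isomorphisms for doubles of Nichols algebras of diagonal type
via the Harish-Chandra map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Heckenberger, each reflection of a Nichols algebra of diagonal
type lifts to an isomorphism of Drinfel'd doubles. A short proof of this
theorem is given, over any field and with the original normalization and
commutation rules. It rests on the fact that the defining ideal of the double
is the largest ideal annihilated by the Harish-Chandra map. That the Lusztig
maps respect this ideal is then a matter of comparing degrees. Further, root
vectors are characterized by a semistability condition which does not refer
to a reduced expression. This yields the Coxeter relations without an
analysis of rank two.
\end{abstract}

\maketitle

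\section{Historical remarks}

The braid group symmetries of quantized enveloping algebras go back to Lusztig,
whose treatment in \cite[Part VI]{L93} uses integrable modules and
calculations in rank two. Heckenberger \cite{H10} extended them to the
Drinfel'd double $U(\chi)$ of the bosonization of a Nichols algebra of
diagonal type. Here the Weyl group is replaced by the Weyl groupoid of
\cite{H06}, and the symmetries become isomorphisms
$T_p:U(\chi)\to U(r_p(\chi))$. In this generality no list of defining
relations is available on which the existence of $T_p$ could be tested. The
proof in \cite{H10} first constructs $T_p$ modulo relations of Serre type. It
then reduces the defining ideal of the Nichols algebra to its intersection
with a coideal subalgebra, determines how $T_p$ interacts with
skew-derivations, and concludes by induction on the reflected degree.

A categorical approach to reflections was developed later by Heckenberger and
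Schneider \cite{HS13}, \cite{HS20} and by Barvels, Lentner, and Schweigert
\cite{BLS15}; see \cite{Li26} for a recent extension. It reaches far beyond
diagonal type, but requires equivalences between categories of
Yetter-Drinfel'd modules over bosonizations.

The model for the argument below is the theory of contragredient Lie
(super)algebras. These are defined as quotients by a maximal ideal
\cite[Ch.\,1]{K90}, and reflections can be constructed from this maximality
without knowing the relations, see \cite{S11} and \cite{GHS22}. The
appropriate maximality property of $U(\chi)$, Prop.~\ref{pr:HC}, is not new in
substance. Bazlov and Berenstein \cite[Prop.\,4.19]{BB09} prove such a
statement for braided doubles with strongly non-degenerate Harish-Chandra
pairing, and the Shapovalov form of $U(\chi)$ is studied in \cite{HY10}.
Tanisaki \cite{T17} uses the Shapovalov form to show that the Drinfel'd
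pairing is invariant under Lusztig's automorphisms, whose existence is taken
as known.

The treatment of the Coxeter relations borrows an idea from the theory of
preprojective algebras. There, reflection functors identify categories of
semistable modules, see Sekiya and Yamaura \cite{SY13} and Baumann, Kamnitzer,
and Tingley \cite{BKT14}. The semi-cuspidal modules of Tingley and Webster
\cite{TW16} play a similar role for KLR algebras.

\section{On the structure of the proof}

The main result is Thm.~\ref{th:main}, which is \cite[Thm.\,6.11]{H10} with
all its commutation rules. The notation and the formulas for $T_p$ are those
of \cite{H10}, but no result of that paper is assumed. The proof uses two
textbook facts, recalled in Sect.~\ref{sec:prelims}: the triangular
decomposition of a Drinfel'd double, and the description of a Nichols algebra
by skew-derivations. It has three parts.
\begin{itemize}
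\item Prop.~\ref{pr:HC}: The Harish-Chandra map $\theta$ does not vanish on
any non-zero ideal of $U(\chi)$.
\item Lemma~\ref{le:string}: The formulas for $T_p$ define a surjection from
the double of the tensor algebra onto $U(r_p(\chi))$. The identities needed
for this are in \cite{H10}; here they are derived from a single scalar
recursion.
\item Step~3 in the proof of Thm.~\ref{th:main}: This surjection preserves the
number of letters different from $p$. Therefore it sends the defining ideal
of $U(\chi)$ to an ideal on which $\theta$ vanishes.
\end{itemize}
The third part is the essential simplification. It takes a few lines and
replaces the intermediate quotient, the coideal subalgebras, the formula for
skew-derivations, and the induction mentioned above.

Sect.~\ref{sec:Cox} is not needed for the main theorem. It derives the Coxeter
relations, the positivity of root vectors, and the formula for the longest
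element \cite[Thms.\,6.19, 6.20, Cor.\,6.21]{H10} from one statement,
Thm.~\ref{th:words}. Only there is the combinatorics of Weyl groupoids used.
The auxiliary quotients in \cite[Prop.\,6.8]{H10} and the application in
\cite[Sect.\,7]{H10} are not discussed.

Throughout, $\fie$ is an arbitrary field, $\fienz=\fie\setminus\{0\}$,
and $[X,Y]=XY-YX$. For $q\in\fienz$ and $n\in\ndN_0$ put
$(n)_q=1+q+\dots+q^{n-1}$ and $(n)^!_q=(1)_q\cdots(n)_q$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Reflections of bicharacters}

Fix a non-empty finite set $I$ and write $(\al_i)_{i\in I}$ for the standard
basis of $\ndZ^I$. The relation $\mu\le\nu$ means $\nu-\mu\in\ndN_0^I$. For
$p\in I$ let $d_p(\mu)$ be the sum of all coordinates of $\mu\in\ndZ^I$ except
the $p$-th one. Given a bicharacter $\chi:\ndZ^I\times\ndZ^I\to\fienz$ and
$w\in\mathrm{Aut}(\ndZ^I)$, put $q_{ij}=\chi(\al_i,\al_j)$ and
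\[
\chi\op(\mu,\nu)=\chi(\nu,\mu),\qquad
w^*\chi(\mu,\nu)=\chi(w^{-1}\mu,w^{-1}\nu).
\]
The pointwise inverse of $\chi$ is denoted by $\chi^{-1}$.

Fix $p\in I$. For $i\ne p$ and $n\in\ndN_0$ let
\[
\ka_{i,n}(\chi)=(n)_{q_{pp}}(q_{pp}^{n-1}q_{pi}q_{ip}-1).
\]
One calls $\chi$ \emph{$p$-finite} if for each $i\ne p$ there is $m\in\ndN_0$
with $\ka_{i,m+1}(\chi)=0$. In this case let $m_i$ be the least such $m$, let
$c_{pi}=-m_i$ and $c_{pp}=2$, and define
\begin{gather*}
\lambda_i(\chi)=\ka_{i,1}(\chi)\cdots\ka_{i,m_i}(\chi)\in\fienz
\qquad(i\ne p),\\
\s_p(\al_j)=\al_j-c_{pj}\al_p\quad(j\in I),\qquad r_p(\chi)=\s_p^*\chi .
\end{gather*}
Note that $\s_p^2=\id$, $d_p\s_p=d_p$, and
$r_p(\chi)(\al_p,\al_p)=q_{pp}$.

\begin{lemma}\label{le:lambda}
If $\chi$ is $p$-finite, then so are $\chi\op$, $\chi^{-1}$, and $r_p(\chi)$,
with the same numbers $m_i$. Hence $r_p^2(\chi)=\chi$, and $r_p$ commutes with
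$\chi\mapsto\chi\op$ and $\chi\mapsto\chi^{-1}$. Moreover,
\[
\lambda_i(r_p(\chi)^{-1})=(-q_{pp})^{m_i}\lambda_i(\chi).
\]
\end{lemma}

\begin{proof}
Write $q=q_{pp}$, $b=q_{pi}q_{ip}$, and $m=m_i$. The claims on $\chi\op$ and
$\chi^{-1}$ follow from $\ka_{i,n}(\chi\op)=\ka_{i,n}(\chi)$ and
$\ka_{i,n}(\chi^{-1})=-q^{2-2n}b^{-1}\ka_{i,n}(\chi)$. Passing to
$r_p(\chi)^{-1}$ replaces $(q,b)$ by $(q^{-1},q^{2m}b)$. For $1\le n\le m+1$,
the rule $(r+s)_q=(r)_q+q^r(s)_q$ gives
\begin{align*}
&q^{n-1}\big(\ka_{i,n}(r_p(\chi)^{-1})+q\,\ka_{i,m+1-n}(\chi)\big)\\
&\qquad=(n)_q(q^{2m+1-n}b-1)+q^n(m+1-n)_q(q^{m-n}b-1)\\
&\qquad=(m+1)_q(q^mb-1)=0 .
\end{align*}
Thus $\ka_{i,n}(r_p(\chi)^{-1})=-q\,\ka_{i,m+1-n}(\chi)$, which implies the
rest.
\end{proof}

\subsection{The Drinfel'd double}

Let $\cU^0=\fie[K_i^{\pm1},L_i^{\pm1}\,|\,i\in I]$, with monomials
$K_\mu L_\nu$, where $\mu,\nu\in\ndZ^I$. The $\ndZ^I$-graded algebra
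$\cU=\cU(\chi)$ is generated by $\cU^0$ in degree $0$ and by elements $E_i$,
$F_i$ of degree $\al_i$, $-\al_i$, subject to
\begin{gather}
K_\mu XK_\mu^{-1}=\chi(\mu,\nu)X,\qquad
L_\mu XL_\mu^{-1}=\chi(\nu,\mu)^{-1}X,\label{eq:rel1}\\
[E_i,F_j]=\delta_{i,j}(K_i-L_i),\label{eq:rel2}
\end{gather}
where $X$ is homogeneous of degree $\nu$. Conjugation by $K_\mu$ and $L_\mu$
is written $K_\mu\actl X$ and $L_\mu\actl X$. This algebra is a Drinfel'd
double, see \cite[Sect.\,3.2]{J95}. Thus
$\cU=\cU^+\otimes\cU^0\otimes\cU^-$ via multiplication, where $\cU^+$ and
$\cU^-$ are the free algebras on the $E_i$ and on the $F_i$.

Eqs.~\eqref{eq:rel1} and \eqref{eq:rel2} are compatible with the automorphisms
$\varphi_{\ula}$ of $\cU(\chi)$, where $\ula\in(\fienz)^I$, the isomorphisms
$\phi_2:\cU(\chi)\to\cU(\chi^{-1})$ and $\phi_3:\cU(\chi)\to\cU(\chi\op)$, and
the antiautomorphism $\phi_4$ of $\cU(\chi)$ in the following table.
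\[
\begin{array}{c|cccc}
 & K_i & L_i & E_i & F_i\\ \hline
\varphi_{\ula} & K_i & L_i & a_iE_i & a_i^{-1}F_i\\
\phi_2 & K_i & L_i & F_i & -E_i\\
\phi_3 & L_i & K_i & F_i & E_i\\
\phi_4 & K_i & L_i & F_i & E_i
\end{array}
\]

Linear endomorphisms $\derK_i,\derL_i$ of $\cU^+$ of degree $-\al_i$ are
defined by
\begin{equation}\label{eq:der}
[x,F_i]=\derK_i(x)K_i-L_i\derL_i(x).
\end{equation}
They send $E_j$ to $\delta_{i,j}$, and
\begin{equation}\label{eq:Leibniz}
\begin{aligned}
\derK_i(xy)&=\derK_i(x)(K_i\actl y)+x\,\derK_i(y),\\
\derL_i(xy)&=\derL_i(x)\,y+(L_i^{-1}\actl x)\derL_i(y).
\end{aligned}
\end{equation}
Hence $\sum_i\derK_i(x)\otimes E_i$ and $\sum_iE_i\otimes\derL_i(x)$ are the
components of the braided coproduct of $x$ with linear right and left factor,
respectively. Coassociativity gives $\derK_i\derL_j=\derL_j\derK_i$.

Let $U^+=\cU^+/\cS^+$ be the Nichols algebra. Its standard description
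\cite[Sect.\,2.1]{AS02} says that $\cS^+$ is a proper graded ideal, stable
under all $\derK_i$ and $\derL_i$, such that the following holds.
\begin{itemize}
\item[(N)] Let $x\in U^+$ be homogeneous of non-zero degree. If
$\derK_i(x)=0$ for all $i$, or if $\derL_i(x)=0$ for all $i$, then $x=0$.
\end{itemize}
For instance, $\derL_i(E_p^n)=\delta_{i,p}(n)_{q_{pp}}E_p^{n-1}$ implies that
in $U^+$
\begin{equation}\label{eq:power}
E_p^n=0\quad\Longleftrightarrow\quad(n)^!_{q_{pp}}=0 .
\end{equation}

Put $\cS^-=\phi_4(\cS^+)$. By Eq.~\eqref{eq:der}, $\cS^+\cU^0\cU^-$ is an
ideal of $\cU$, and hence so is
\[
\cS=\cS^+\cU^0\cU^-+\cU^+\cU^0\cS^- .
\]
The double of the Nichols algebra is $U=U(\chi)=\cU/\cS$. It has the
triangular decomposition $U^+\otimes\cU^0\otimes U^-$, where
$U^-=\cU^-/\cS^-$. By (N), $\cS^+$ is the largest graded subspace
$J\subset\cU^+$ with $J_0=0$ and $[J,F_i]\subset J\cU^0$ for all $i$. The same
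holds for $\cS^-\subset\cU^-$ with $E_i$ in place of $F_i$. Therefore all maps
in the table descend to the algebras $U(\chi)$.

\begin{remar}\label{re:scal}
Suppose that two algebra isomorphisms $\Phi,\Phi'$ defined on $U(\chi)$ agree
on $\cU^0$, and that $\Phi(E_i)=a_i\Phi'(E_i)$ and $\Phi(F_i)=b_i\Phi'(F_i)$
with scalars $a_i,b_i$ for all $i$. Then $a_ib_i=1$ by Eq.~\eqref{eq:rel2},
that is, $\Phi=\Phi'\varphi_{\ula}$.
\end{remar}

\section{The Harish-Chandra map}

Consider the right ideal $\fe=\sum_iE_iU$ and the left ideal
$\ff=\sum_iUF_i$. The \emph{Harish-Chandra map} is the projection
$\theta:U\to\cU^0$ along $\fe+\ff$. The triangular decomposition shows that
the homogeneous components of $U$ satisfy
\begin{equation}\label{eq:degree}
U_\mu\subset\fe\ \text{ unless }\mu\le0,\qquad
U_\mu\subset\ff\ \text{ unless }\mu\ge0 .
\end{equation}
It also shows that $u-\theta(u)\in\fe\cap\ff$ if $u$ has degree $0$, so that
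$\theta$ is multiplicative on elements of degree $0$.

\begin{propo}\label{pr:HC}
If $J$ is an ideal of $U(\chi)$ with $\theta(J)=0$, then $J=0$.
\end{propo}

\begin{proof}
Choose a homogeneous basis $(x_a)$ of $U^+$, and let $y_a=\phi_4(x_a)$ and
$|a|=\deg x_a$. First we show that the square matrices
$S_\mu=(\theta(y_cx_a))_{|c|=|a|=\mu}$ have non-zero determinant. By
Eq.~\eqref{eq:der},
\[
F_ixh\equiv-\derK_i(x)K_ih+(L_i\actl\derL_i(x))L_ih\pmod{\ff}
\]
for $x\in U^+$, $h\in\cU^0$. So if $x$ has degree
$\mu=\al_{i_1}+\dots+\al_{i_n}$, then $\theta(F_{i_1}\cdots F_{i_n}x)$ is a
polynomial in the $K_i$ and $L_i$, and the substitution $K_i\mapsto1$,
$L_i\mapsto0$ turns it into $(-1)^n\derK_{i_1}\cdots\derK_{i_n}(x)$. By (N),
this substitution turns $S_\mu$ into a matrix with trivial kernel. Thus
$\det S_\mu\ne0$.

Now let $0\ne u=\sum x_ah_{ab}y_b\in J$, where $h_{ab}\in\cU^0$. Among the
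pairs $(|a|,|b|)$ with $h_{ab}\ne0$ choose a minimal one, $(\mu,\nu)$, and let
$H=(h_{ab})_{|a|=\mu,\,|b|=\nu}$. Let $|c|=\mu$ and $|e|=\nu$. By
\eqref{eq:degree}, $\theta$ annihilates $(y_cx_a)h_{ab}(y_bx_e)$ unless
$|a|\le\mu$ and $|b|\le\nu$. Minimality then gives
\[
0=\big(\theta(y_cux_e)\big)_{c,e}=S_\mu HS_\nu .
\]
This is impossible, since $H\ne0$ and $\cU^0$ is an integral domain.
\end{proof}

\section{Lusztig isomorphisms}

In this section $p\in I$ is fixed and $q=q_{pp}$.

\subsection{Some relations of $U(\chi)$}

For $i\ne p$ let $E^\pm_{i,0}=E_i$, $F^\pm_{i,0}=F_i$, and
\begin{equation}\label{eq:strings}
\begin{aligned}
E^+_{i,n+1}&=K_p[K_p^{-1}E_p,E^+_{i,n}],&
F^+_{i,n+1}&=L_p[L_p^{-1}F_p,F^+_{i,n}],\\
E^-_{i,n+1}&=L_p[L_p^{-1}E_p,E^-_{i,n}],&
F^-_{i,n+1}&=K_p[K_p^{-1}F_p,F^-_{i,n}].
\end{aligned}
\end{equation}
Elements with second index $-1$ are zero. Directly from this definition,
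\begin{equation}\label{eq:phistrings}
\begin{aligned}
\phi_2(E^\pm_{i,n})&=F^\mp_{i,n},&
\phi_2(F^\pm_{i,n})&=(-1)^{n+1}E^\mp_{i,n},\\
\phi_3(E^\pm_{i,n})&=F^\pm_{i,n},&
\phi_4(E^\pm_{i,n})&\in\fienz F^\mp_{i,n}.
\end{aligned}
\end{equation}

\begin{lemma}\label{le:string}
Let $i,j\in I\setminus\{p\}$, $n,k\in\ndN_0$, and $\ka_n=\ka_{i,n}(\chi)$.
The following hold in $U(\chi)$.

(a) $[E^+_{i,n},F_p]=\ka_nL_pE^+_{i,n-1}$ and
$[F^+_{i,n},E_p]=\ka_nK_pF^+_{i,n-1}$.

(b) $[E^+_{i,n},F^+_{j,k}]=0$ if $i\ne j$, and
\[
[E^+_{i,n},F^+_{i,n}]=\ka_1\cdots\ka_n(K_iK_p^n-L_iL_p^n).
\]

(c) Let $n\ge1$. Then $\derL_j(E^+_{i,n})=0$. If $\ka_n=0$, then
$E^+_{i,n}=F^+_{i,n}=0$.
\end{lemma}

\begin{proof}
Write $e_n=E^+_{i,n}$ and $f_k=F^+_{j,k}$, so that
\[
e_{n+1}=E_pe_n-q^nq_{pi}e_nE_p,\qquad f_{k+1}=F_pf_k-q^kq_{jp}f_kF_p .
\]

(a) The first formula is clear for $n=0$. If it holds for $n$, then
\begin{align*}
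[e_{n+1},F_p]&=(K_p-L_p)e_n-q^nq_{pi}e_n(K_p-L_p)\\
&\qquad+\ka_n(E_pL_pe_{n-1}-q^nq_{pi}L_pe_{n-1}E_p)\\
&=(q^{2n}q_{pi}q_{ip}-1+q\ka_n)L_pe_n=\ka_{n+1}L_pe_n .
\end{align*}
The second formula is the image under $\phi_3$ of the first one for $\chi\op$.

(b) Let $C_{n,k}=[e_n,f_k]$. Then $C_{0,0}=\delta_{i,j}(K_i-L_i)$. Using (a)
and $q^kq_{jp}f_kL_p=L_pf_k$, one gets
\begin{align*}
C_{n+1,0}&=E_pC_{n,0}-q^nq_{pi}C_{n,0}E_p,\\
C_{n,k+1}&=\ka_nL_pC_{n-1,k}+F_pC_{n,k}-q^kq_{jp}C_{n,k}F_p .
\end{align*}
For $i\ne j$ it follows that all $C_{n,k}$ vanish. Let $i=j$, and let $P$ be
the subalgebra generated by $E_p,F_p,K_p,L_p$. Then all $C_{n,k}$ belong to
the direct sum of $P$-bimodules $K_iP\oplus L_iP$. Calculate modulo $K_iP$.
Since $E_pL_i=q_{pi}L_iE_p$, the first recursion gives $C_{n,0}\equiv0$ for
$n\ge1$. The second one gives $C_{n,k}\equiv0$ for $n>k$, by induction on $k$,
and then $C_{n,n}\equiv\ka_nL_pC_{n-1,n-1}$. Hence the component of $C_{n,n}$
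in $L_iP$ is $-\ka_1\cdots\ka_nL_iL_p^n$. The component in $K_iP$ is obtained
from this statement for $\chi\op$, because $\phi_3$ sends $C_{n,n}$ to
$-C_{n,n}$ and interchanges the two summands.

(c) It was just seen that $[e_n,F_j]\in K_jP$ for $n\ge1$, so
$\derL_j(e_n)=0$ by Eq.~\eqref{eq:der}. By (a),
$\derL_p(e_n)=-\ka_ne_{n-1}$. If $\ka_n=0$, then (N) yields $e_n=0$, and
$F^+_{i,n}=0$ follows by means of $\phi_3$.
\end{proof}

\subsection{Lusztig isomorphisms for $U(\chi)$}

In a composition of maps, each factor is understood to belong to the
bicharacter of its source.

\begin{theor}\label{th:main}
Let $\chi$ be $p$-finite. There are unique algebra isomorphisms
\[
T_p,T_p^-:U(\chi)\to U(r_p(\chi))
\]
which send $K_\mu$ to $K_{\s_p(\mu)}$ and $L_\mu$ to $L_{\s_p(\mu)}$, and
satisfy, for all $i\ne p$,
\begin{align*}
T_p(E_p)&=F_pL_p^{-1},& T_p(E_i)&=E^+_{i,m_i},\\
T_p(F_p)&=K_p^{-1}E_p,& T_p(F_i)&=\lambda_i(r_p(\chi))^{-1}F^+_{i,m_i},\\
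T^-_p(E_p)&=K_p^{-1}F_p,&
T^-_p(E_i)&=\lambda_i(r_p(\chi^{-1}))^{-1}E^-_{i,m_i},\\
T^-_p(F_p)&=E_pL_p^{-1},& T^-_p(F_i)&=(-1)^{m_i}F^-_{i,m_i}.
\end{align*}
They obey the following rules.
\begin{enumerate}
\item $T_pT_p^-=T_p^-T_p=\id$.
\item $T_p\varphi_{\ula}=\varphi_{\ulb}T_p$ and
$T^-_p\varphi_{\ula}=\varphi_{\ulb}T^-_p$ for all $\ula\in(\fienz)^I$, where
$b_i=a_ia_p^{-c_{pi}}$.
\item $T_p\phi_2=\phi_2T_p^-\varphi_{\ula}$, where $a_i=(-1)^{\delta_{i,p}}$.
\item $T_p\phi_3=\phi_3T_p\varphi_{\ula}$, where $a_p=q^{-1}$ and
$a_i=\lambda_i(r_p(\chi))^{-1}$ for $i\ne p$.
\item $T^-_p\phi_3=\phi_3T^-_p\varphi_{\ula}$, where $a_p=q^{-1}$ and
$a_i=(-1)^{m_i}\lambda_i(r_p(\chi^{-1}))$ for $i\ne p$.
\item $T_p\phi_4=\phi_4T_p^-\varphi_{\ula}$ for some $\ula\in(\fienz)^I$.
\end{enumerate}
\end{theor}

\begin{proof}
Uniqueness is clear. Let $\chi'=r_p(\chi)$ and $\s=\s_p$. By
Lemma~\ref{le:lambda}, $\chi$ and $\chi'$ have the same numbers $m_i$.

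\emph{Step 1. The formulas for $T_p$ define an algebra map
$T:\cU(\chi)\to U(\chi')$.}
A generator of degree $\mu$ is sent to an element of degree $\s(\mu)$. Since
$\chi'(\s\mu,\s\nu)=\chi(\mu,\nu)$, Eq.~\eqref{eq:rel1} is respected. The
element $K_pL_p$ commutes with $E_p$ and $F_p$, whence
\begin{equation}\label{eq:rankone}
[F_pL_p^{-1},K_p^{-1}E_p]=K_p^{-1}-L_p^{-1}.
\end{equation}
This is Eq.~\eqref{eq:rel2} for $i=j=p$. For $i,j\ne p$ use
Lemma~\ref{le:string}(b). In the remaining cases, Eq.~\eqref{eq:strings} shows
that the commutators are multiples of $K_p^{-1}E^+_{i,m_i+1}$ and
$L_p^{-1}F^+_{j,m_j+1}$. These vanish by Lemma~\ref{le:string}(c).

\emph{Step 2. The map $T$ is surjective.}
One has
\begin{equation}\label{eq:Tp}
T(L_p^{-1}E_p)=qF_p,\qquad T(K_p^{-1}F_p)=E_p .
\end{equation}
Hence, for $i\ne p$,
\[
T(E^-_{i,n+1})=qL_p^{-1}[F_p,T(E^-_{i,n})],\qquad
T(F^-_{i,n+1})=K_p^{-1}[E_p,T(F^-_{i,n})].
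\]
Repeated use of Lemma~\ref{le:string}(a) gives
\begin{gather}
T(E^-_{i,n})\in\fienz E^+_{i,m_i-n}\qquad(0\le n\le m_i),\label{eq:Tstring}\\
T(E^-_{i,m_i})=(-q)^{m_i}\lambda_i(\chi')E_i,\qquad
T(F^-_{i,m_i})=(-1)^{m_i}F_i .\label{eq:Ttop}
\end{gather}
So the image of $T$ contains all generators.

\emph{Step 3. One has $T(\cS)=0$.}
By Step~2, $T(\cS)$ is an ideal of $U(\chi')$. By Prop.~\ref{pr:HC} it is
enough to show that $\theta T(\cS)=0$. The space $\cS$ is spanned by products
$xhy$ with $x\in\cU^+_\mu$, $h\in\cU^0$, $y\in\cU^-_{-\nu}$, such that
$x\in\cS^+$ or $y\in\cS^-$. Recall that $d_p\s=d_p$. If $d_p(\mu)>0$, then
$T(x)\in\fe$ by \eqref{eq:degree}. If $d_p(\nu)>0$, then likewise
$T(y)\in\ff$. In both cases $\theta T(xhy)=0$. Otherwise $x$ is a multiple of
a power of $E_p$, and $y$ is a multiple of a power of $F_p$. By
\eqref{eq:power}, the vanishing of such a power depends only on $q$, which is
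the same for $\chi$ and $\chi'$. As $T(E_p^n)\in\fie F_p^nL_p^{-n}$ and
$T(F_p^n)\in\fie K_p^{-n}E_p^n$, it follows that $T(xhy)=0$.

Thus $T$ induces a surjective algebra map $T_p:U(\chi)\to U(\chi')$.

\emph{Step 4. The inverse.}
Define $T_p^-$ by rule (3). It is surjective, and by
Eq.~\eqref{eq:phistrings} it takes the stated values on the generators.
Lemma~\ref{le:lambda}, applied to $\chi'$, says that
$\lambda_i(\chi^{-1})=(-q)^{m_i}\lambda_i(\chi')$. Therefore
Eqs.~\eqref{eq:Tp} and \eqref{eq:Ttop} show that $T_pT_p^-$ fixes the
generators of $U(\chi')$. So $T_p^-$ is also injective, and $T_p$ is its
inverse. Since this holds for every $p$-finite bicharacter, both maps are
isomorphisms and (1) is proven.

\emph{Step 5. The remaining rules.}
Rule (2) only expresses that $T_p$ and $T_p^-$ act on degrees by $\s$. In (4)
and (5) both sides agree on $\cU^0$. By Eq.~\eqref{eq:phistrings}, both sides
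of (4) send $E_p$, $F_p$, $E_i$, $F_i$ to
\[
K_p^{-1}E_p,\quad F_pL_p^{-1},\quad
\lambda_i(\chi')^{-1}F^+_{i,m_i},\quad E^+_{i,m_i},
\]
and both sides of (5) send them to
\[
E_pL_p^{-1},\quad K_p^{-1}F_p,\quad
(-1)^{m_i}F^-_{i,m_i},\quad\lambda_i(r_p(\chi^{-1}))^{-1}E^-_{i,m_i}.
\]
Finally, Eq.~\eqref{eq:phistrings} shows that Rem.~\ref{re:scal} applies to
$\phi_4T_p\phi_4$ and $T_p^-$. This gives (6).
\end{proof}

\section{Coxeter relations}\label{sec:Cox}

Let $\psi=\phi_3\phi_4:U(\chi)\to U(\chi\op)$. This involutive antiisomorphism
fixes all $E_i$, $F_i$ and interchanges $K_i$ and $L_i$. By
Eq.~\eqref{eq:der}, $\psi\derK_i=\derL_i\psi$. Since the maps $\varphi_{\ula}$
preserve every graded subspace $V$, rules (4) and (6) imply that
\begin{equation}\label{eq:graded}
T_p\phi_3(V)=\phi_3T_p(V),\qquad T_p^-(V)=\psi T_p\psi(V).
\end{equation}

\subsection{Lusztig isomorphisms and skew-derivations}

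Let $\chi$ be $p$-finite and $q=q_{pp}$. Let $N$ be the kernel of $\derL_p$ in
$U^+(\chi)$, and define endomorphisms of $U^+(\chi)$ by
\[
D_p(x)=E_px-(L_p\actl x)E_p,\qquad
D_i=(\derL_p)^{m_i}\derL_i\quad(i\ne p).
\]
The next lemma is essentially \cite[Lemma\,6.7, Prop.\,6.10]{H10}, and its
proof follows the same lines.

\begin{lemma}\label{le:D}
One has $T_p(N)\subset U^+(r_p(\chi))$. For each $i\in I$, the map $D_i$
preserves $N$, and $\derL_iT_p$ is a scalar multiple of $T_pD_i$ on $N$.
\end{lemma}

\begin{proof}
Let $N'$ be the subalgebra generated by all $E^-_{j,n}$. Since
$E^-_{j,n}\in\fienz\psi(E^+_{j,n})$, Lemma~\ref{le:string} shows that
$N'\subset N$ and that $E^-_{j,n}=0$ for $n>m_j$. The map $D_p$ is a
skew-derivation sending $E^-_{j,n}$ to $E^-_{j,n+1}$. So it preserves $N'$,
that is, $N'E_p\subset E_pN'+N'$. Hence $U^+=\sum_nE_p^nN'$. Write $x\in N$ as
$\sum_{n\le r}E_p^nx_n$ with $x_n\in N'$ and $r$ minimal. If $r>0$, then
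$E_p^r\ne0$ and $0=(\derL_p)^r(x)=(r)^!_qx_r$, so $x_r=0$ by \eqref{eq:power},
contrary to minimality. Thus $N=N'$, and \eqref{eq:Tstring} gives the first
claim.

Let $x,y\in N$. By Eqs.~\eqref{eq:Tp} and \eqref{eq:der},
\[
T_pD_p(x)=qL_p^{-1}[F_p,T_p(x)]
=q\,\derL_pT_p(x)-qL_p^{-1}\derK_p(T_p(x))K_p .
\]
The left hand side lies in $U^+(r_p(\chi))$, so the last term is zero. This
settles the case $i=p$.

Let $i\ne p$ and $m=m_i$. Eq.~\eqref{eq:Leibniz} yields
\[
D_i(xy)=D_i(x)y+(L_i^{-1}L_p^{-m}\actl x)D_i(y).
\]
Since $T_p(L_iL_p^m)=L_i$, both $\delta=T_pD_i$ and $\delta=\derL_iT_p$
satisfy
\[
\delta(xy)=\delta(x)T_p(y)+(L_i^{-1}\actl T_p(x))\delta(y).
\]
Consider a generator $E^-_{j,n}$ with $n\le m_j$. If $(j,n)\ne(i,m)$, then it
is annihilated by $D_i$ for reasons of degree, and by $\derL_iT_p$ because of
\eqref{eq:Tstring} and Lemma~\ref{le:string}(c). On $E^-_{i,m}$ both $D_i$ and
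$\derL_iT_p$ take scalar values. The first of these is non-zero. Indeed,
$E^-_{i,m}\ne0$ by Eq.~\eqref{eq:Ttop}, so (N) forces
$\derL_i(E^-_{i,m})\in\fienz E_p^m$, and $(m)^!_q\ne0$. Both claims on $D_i$
follow.
\end{proof}

\subsection{Semistable elements}

\begin{defin}
Let $\xi:\ndZ^I\to\ndZ$ be linear. Let $A_\xi(\chi)$ be the largest graded
subspace of $\bigoplus_{\xi(\mu)\ge0}U^+(\chi)_\mu$ which is stable under all
$\derL_i$. The elements of
\[
B_\xi(\chi)=\bigoplus_{\xi(\mu)=0}A_\xi(\chi)_\mu
\]
are called \emph{$\xi$-semistable}.
\end{defin}

By Eq.~\eqref{eq:Leibniz}, $A_\xi(\chi)$ is a subalgebra. It contains $E_i$
whenever $\xi(\al_i)\ge0$. A homogeneous $x\in U^+$ with $\xi(\deg x)=0$ is
$\xi$-semistable if and only if $\derL_{j_1}\cdots\derL_{j_r}(x)=0$ whenever
$\xi(\al_{j_1}+\dots+\al_{j_r})>0$.

\begin{lemma}\label{le:mirror}
One has $\psi(B_\xi(\chi))=B_{-\xi}(\chi\op)$.
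\end{lemma}

\begin{proof}
Let $x\in B_\xi(\chi)$ be homogeneous, and let
$y=\derK_{j_1}\cdots\derK_{j_r}(x)$, where
$\xi(\al_{j_1}+\dots+\al_{j_r})<0$. Then $y$ has a degree $\nu$ with
$\xi(\nu)>0$. Every product of maps $\derL_i$ of total degree $-\nu$
annihilates $x$. It commutes with the maps $\derK_j$, so it annihilates $y$ as
well. By (N), $y=0$. This says that $\psi(x)\in B_{-\xi}(\chi\op)$. Equality
holds since $\psi^2=\id$.
\end{proof}

\begin{propo}\label{pr:ss}
If $\chi$ is $p$-finite and $\xi(\al_p)>0$, then
\[
T_p(B_\xi(\chi))=B_{\xi\s_p}(r_p(\chi)).
\]
\end{propo}

\begin{proof}
Let $\chi'=r_p(\chi)$ and $\xi'=\xi\s_p$. Since $E_p\in A_\xi(\chi)$, the
graded space $N\cap A_\xi(\chi)$ is stable under all $D_i$. By
Lemma~\ref{le:D}, its image under $T_p$ is a subspace of $U^+(\chi')$ stable
under all $\derL_i$. Therefore this image lies in $A_{\xi'}(\chi')$. Since
$\xi(\al_p)>0$, one has $B_\xi(\chi)\subset N$, and the inclusion
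``$\subset$'' follows.

As $-\xi'(\al_p)>0$, this inclusion also applies to $-\xi'$ and
$(\chi')\op$. Together with Eq.~\eqref{eq:graded} and Lemma~\ref{le:mirror} it
gives
\[
T_p^-(B_{\xi'}(\chi'))=\psi T_p\big(B_{-\xi'}((\chi')\op)\big)
\subset\psi(B_{-\xi}(\chi\op))=B_\xi(\chi).\qedhere
\]
\end{proof}

\subsection{Reduced expressions}

From now on assume that $\chi$, and every bicharacter obtained from it by
iterated reflections, is $p$-finite for all $p\in I$. The morphisms of the
Weyl groupoid with source $\chi$ are the products
$w=\s_{i_n}\cdots\s_{i_1}$, where $\s_{i_t}$ is formed with respect to
$r_{i_{t-1}}\cdots r_{i_1}(\chi)$. The target of $w$ is $w^*\chi$. An
expression is \emph{reduced} if $n$ is minimal. Let
$R^\chi_+\subset\ndN_0^I$ be the set of positive roots of the Nichols algebra
\cite{H06}. The following combinatorial facts will be used, see
\cite{HY08}, \cite[Prop.\,2.12]{CH09}, and \cite[Ch.\,9]{HS20}.
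\begin{itemize}
\item[(W1)] For a reduced expression, the vectors
$\beta_t=(\s_{i_{t-1}}\cdots\s_{i_1})^{-1}(\al_{i_t})$, $1\le t\le n$, are
pairwise distinct elements of $R^\chi_+$.
\item[(W2)] If $i\ne j$ and $M=|R^\chi_+\cap(\ndN_0\al_i+\ndN_0\al_j)|$ is
finite, then $\cdots\s_j\s_i$ and $\cdots\s_i\s_j$, with $M$ alternating
factors each, are reduced expressions of the same morphism.
\item[(W3)] If $R^\chi_+$ is finite and $w$ is a longest morphism with source
$\chi$, then $w(R^\chi_+)=-R^{w^*\chi}_+$. Hence $w(\al_k)=-\al_{\tau(k)}$ for
a permutation $\tau$ of $I$.
\end{itemize}

\begin{theor}\label{th:words}
Let $w=\s_{i_n}\cdots\s_{i_1}$ be a reduced expression with source $\chi$, and
let $T=T_{i_n}\cdots T_{i_1}$. For $k\in I$ put $\beta=w(\al_k)$ and
$\xi=d_kw^{-1}$. Then
\[
T(\fie E_k)=
\begin{cases}
B_\xi(w^*\chi)_\beta&\text{if $\beta\ge0$,}\\
\phi_3\big(B_\xi((w^*\chi)\op)_{-\beta}\big)L_\beta&\text{otherwise.}
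\end{cases}
\]
In particular, $T(E_k)\in U^+(w^*\chi)$ if $w(\al_k)\ge0$. Another reduced
expression of $w$ yields the isomorphism $T\varphi_{\ula}$ for some
$\ula\in(\fienz)^I$.
\end{theor}

\begin{proof}
Let $w_t=\s_{i_t}\cdots\s_{i_1}$ and $\xi_t=d_kw_t^{-1}$. Then
$\xi_t=\xi_{t-1}\s_{i_t}$ and $\xi_{t-1}(\al_{i_t})=d_k(\beta_t)$. By (W1),
and since $\beta_t$ is a primitive vector of $\ndZ^I$, this number is positive
unless $\beta_t=\al_k$. The latter happens for at most one $t$.

Suppose that it does not happen. Start with
$\fie E_k=B_{\xi_0}(\chi)_{\al_k}$ and apply Prop.~\ref{pr:ss} $n$ times. The
result is $T(\fie E_k)=B_\xi(w^*\chi)_\beta$. This space is non-zero, so
$\beta\ge0$.

Suppose that $\beta_t=\al_k$, and let $p=i_t$. By the first case,
$T_{i_{t-1}}\cdots T_{i_1}$ maps $\fie E_k$ onto $\fie E_p$. Since
$\xi_t(\al_p)=0$, the next factor $T_p$ maps this line onto
\[
\fie F_pL_p^{-1}
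=\phi_3\big(B_{\xi_t}((w_t^*\chi)\op)_{\al_p}\big)L_{-\al_p},
\]
where $-\al_p=w_t(\al_k)$. Eq.~\eqref{eq:graded} and Prop.~\ref{pr:ss} apply to
all remaining factors and lead to the second formula. In this case
$-\beta\ge0$.

Thus $T(\fie E_k)$ depends only on $w$, $k$, and $\chi$. The same reduced
expressions serve for $\chi\op$ by Lemma~\ref{le:lambda}. So by
Eq.~\eqref{eq:graded}, also $T(\fie F_k)=\phi_3T(\fie E_k)$ is independent of
the expression. The restriction of $T$ to $\cU^0$ is given by $w$, and the
last claim follows from Rem.~\ref{re:scal}.
\end{proof}

\begin{corol}
Let $i\ne j$, and assume that
$M=|R^\chi_+\cap(\ndN_0\al_i+\ndN_0\al_j)|$ is finite. Then there is
$\ula\in(\fienz)^I$ such that on $U(\chi)$
\[
\underbrace{\cdots T_iT_jT_i}_{M}
=\underbrace{\cdots T_jT_iT_j}_{M}\,\varphi_{\ula}.
\]
\end{corol}

\begin{proof}
Combine (W2) with Thm.~\ref{th:words}.
\end{proof}

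\begin{corol}
Let $R^\chi_+$ be finite, and let $T$ belong to a reduced expression of a
longest morphism $w$ with source $\chi$. With $\tau$ as in (W3), there is
$\ula\in(\fienz)^I$ such that for all $k\in I$
\begin{align*}
T(K_k)&=K_{\tau(k)}^{-1},& T(E_k)&=a_kF_{\tau(k)}L_{\tau(k)}^{-1},\\
T(L_k)&=L_{\tau(k)}^{-1},& T(F_k)&=a_k^{-1}K_{\tau(k)}^{-1}E_{\tau(k)}.
\end{align*}
\end{corol}

\begin{proof}
The second case of Thm.~\ref{th:words} and Eq.~\eqref{eq:graded} determine
$T(E_k)$ and $T(F_k)$ up to scalars. These scalars are inverse to each other
by Eqs.~\eqref{eq:rel2} and \eqref{eq:rankone}.
\end{proof}

\end{document}
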